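\documentclass[preprint,aps,floats,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\N}{\chi^0}
\newcommand{\Ginv}{\Gamma_{\rm inv}}
\newcommand{\GeV}{\text{ GeV}}

\begin{document}

\title{A No-Lose Bound for Singlet Extended Higgs Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We show that a singlet with a light fermion partner cannot raise the Higgs mass
appreciably above the MSSM limit without leaving a signal in traditional or
invisible Higgs modes. An excess $\Delta_F$ in $m_h^2$ from the singlet $F$-term
forces a width to neutralinos of at least $(g^2+g'^2)m_h\Delta_F/4\pi\mu^2$, for
large $\mu$ and standard Yukawa couplings. The constant is the best possible, and
it holds for all gaugino masses once cascade decays are counted. We derive
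versions valid at finite $\mu$ that include Higgs mixing and gaugino phases.
Applied to the nMSSM with heavy gauginos, $\lambda\le0.8$ and
$0.3\le|\mu|/\text{TeV}\le1.7$, they show that every point with acceptable Higgs
couplings and invisible width, and with $m_h$ more than 3.2 GeV above the MSSM
limit, has a second, lighter Higgs boson with a guaranteed coupling to the $Z$.
\end{abstract}
\maketitle

\section{Introduction}

The Minimal Supersymmetric Standard Model (MSSM) leaves the size of the Higgsino
mass $\mu$ unexplained. It also limits the tree-level mass of the lightest Higgs
boson to $M_Z$, well below the observed $m_h=125$ GeV. A singlet superfield with
the coupling $\lambda\hat S\hat H_u\hat H_d$ helps on both counts. With
$\langle S\rangle=s/\sqrt2$ and $v=246$ GeV, it supplies the two masses
\be
\mu={\lambda s\over\sqrt2},\qquad \nu={\lambda v\over\sqrt2},
\ee
the second of which enters the Higgs mass. The Next-to-Minimal model (NMSSM)
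\cite{NMSSM} has in addition a cubic singlet term, which gives the singlino a mass
$m_S$. The Nearly-Minimal model (nMSSM) \cite{nMSSM} has a tadpole instead, so
that $m_S=0$. As in Ref.~\cite{BLS}, we write n/sMSSM for the nMSSM and for the
secluded $U(1)'$ model in the limit where the two coincide.

Barger, Langacker and Shaughnessy \cite{BLS} scanned these models and found that
traditional and invisible modes together reveal a Higgs boson in much of the
parameter space. Their coverage was poorest in the n/sMSSM, where 457 of 2000
points escaped both methods. One Higgs boson has since been found, and the open
form of their question is whether the same two kinds of signal must reveal the
singlet. Some condition is needed for this, since the singlet decouples as
$\lambda\to0$. Our condition is that the singlet raises the Higgs mass.

Later statements of coverage have also come from scans. Baum, Shah and Freese
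\cite{Baum} find that the LHC can probe about 50\%, or optimistically 90\%, of
NMSSM points with additional Higgs bosons below 1 TeV. Barducci {\it et al.}\
\cite{Barducci} mapped the nMSSM regions that survive collider and dark matter
constraints. The closest analytic work is on the Peccei-Quinn NMSSM, which has the
same superpotential as the nMSSM. References \cite{Jeong,Bae,Choi} give the
invisible coupling as an expansion in $\nu/\mu$. Bae {\it et al.}\ \cite{Bae} and
Choi {\it et al.}\ \cite{Choi} observed that it is hard to suppress this coupling
while keeping a sizable singlet contribution to $m_h$. That observation is our
starting point. It does not by itself give a bound, because Higgs mixing and
gaugino mixing can cancel the coupling \cite{Bae}, and the expansion fails for a
light bino.

We obtain inequalities that control these cancellations at every point of a stated
domain, with no scan and no cosmological input. Let $\Delta$ be the excess of
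$m_h^2$ over the MSSM limit. At large $\mu$ our n/sMSSM bounds reduce to
\be
\Gamma(h\to\text{neutralinos})\ \ge\ \xi_+^2\,{\alpha_Zm_h\over\mu^2}
\Big[\Delta-\sum_{m_{H_i}<m_h}\xi_{VVH_i}^2\,(m_h^2-m_{H_i}^2)\Big],
\label{eq:limit}
\ee
where $\alpha_Z=(g^2+g'^2)/4\pi=M_Z^2/\pi v^2$, and $\xi_+$ is the mean of the up-
and down-type Yukawa couplings of $h$ in standard model (SM) units. The sum runs
over lighter Higgs bosons, weighted by their production rates. Neither $\lambda$,
$\tan\beta$ nor the gaugino masses appear, and the constant $\alpha_Z$ cannot be
increased.

Section \ref{sect:trad} relates $\Delta$ to the traditional modes, and Section
\ref{sect:neut} sets up the decays to neutralinos. The main inequality is proved
in Section \ref{sect:inv}, where we also show that it is optimal and extend it to
the NMSSM. Section \ref{sect:casc} removes all assumptions on the gaugino masses
by including cascade decays. Numerical consequences follow in Section
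\ref{sect:cover}, and Section \ref{sect:concl} summarizes.

\section{Signals in Traditional Modes}\label{sect:trad}

We take the Higgs sector to conserve CP. Let $R^{ij}$ rotate the CP-even fields
$\{H_d^0,H_u^0,S\}$ to the mass eigenstates $H_i$, and write $c_\beta=\cos\beta$,
$s_\beta=\sin\beta$. The rates for weak boson fusion and Higgstrahlung, relative
to the SM, are the squares of
\be
\xi_{VVH_i}=R^{i1}c_\beta+R^{i2}s_\beta,\qquad \sum_i\xi_{VVH_i}^2=1 .
\ee
One of the $H_i$ is the 125 GeV state $h$. We write its row of $R$ as
$(\xi_dc_\beta,\ \xi_us_\beta,\ \xi_S)$, so that $\xi_u$ and $\xi_d$ are its
relative Yukawa couplings and $\xi_S$ is its singlet component. We also define
$\xi_\pm=(\xi_u\pm\xi_d)/2$.

The diagonal element of the mass-squared matrix along $(c_\beta,s_\beta,0)$ gives
the familiar sum rule \cite{sumrule,NMSSM}
\be
\sum_i\xi_{VVH_i}^2m_{H_i}^2=M_Z^2+\delta+\Delta_F,\qquad
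\Delta_F\equiv(\nu^2-M_Z^2)\sin^22\beta ,
\ee
where $\delta$ is the radiative correction to that element. By the MSSM limit we
mean $M_Z^2+\delta$.\footnote{We work in the effective potential approximation.
Top and stop loops dominate $\delta$. Any loops involving $\lambda$ are also
counted in $\delta$, so that $\Delta$ measures the tree-level effect of the
singlet.} The excess $\Delta\equiv m_h^2-M_Z^2-\delta$ then satisfies
\be
\Delta=\Delta_F+\sum_i\xi_{VVH_i}^2(m_h^2-m_{H_i}^2)\ \le\
\Delta_F+\sum_{m_{H_i}<m_h}\xi_{VVH_i}^2(m_h^2-m_{H_i}^2).
\label{eq:split}
\ee
The last term is the known effect of mixing with a lighter state
\cite{Jeong,Badziak}. It is observable, since that state is produced through
$\xi_{VVH_i}$ and the same strength is missing from $h$. The term $\Delta_F$
survives when the other scalars decouple and all tree-level couplings of $h$ to SM
particles are standard. A no-lose statement therefore requires a bound on
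$\Delta_F$ in terms of another observable. Only $\nu>M_Z$ matters for this, as
$\Delta_F\le0$ otherwise.

\section{Higgs Decays to Neutralinos}\label{sect:neut}

Neutralino masses and couplings are treated at tree level, and the lightest
neutralino is assumed to escape detection. We choose phases so that $\mu$, $\nu$
and the vacuum values are positive. The masses $M_1$, $M_2$ and $m_S$ may be
complex, which includes both signs of $\mu$ in the usual convention.

For a vector $N=(N_B,N_W,d,u,n)$ in the basis
$(\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0,\tilde S)$, define
\be
p=\nu n,\qquad q=M_Z(c_WN_W-s_WN_B),\qquad
a=c_\beta d-s_\beta u,\qquad b=s_\beta d+c_\beta u .
\ee
The symmetric neutralino mass matrix $M$ is given by
\be
N^TMN=M_1N_B^2+M_2N_W^2+m_Sn^2+2qa-2pb-2\mu ud .
\ee
The couplings of $h$ follow by shifting the vacuum values along $h$. The matrix
$Y=(v/2)\,\partial M/\partial h$ is given by
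\be
N^TYN=q(\xi_dc_\beta d-\xi_us_\beta u)-p(\xi_us_\beta d+\xi_dc_\beta u)
-\xi_S\nu ud+{\xi_S\nu\over2\mu}m_S'n^2 ,
\label{eq:Y}
\ee
where $m_S'=s\,\partial m_S/\partial s$ equals $m_S$ in the NMSSM and vanishes in
the n/sMSSM.

The mass eigenstates are orthonormal vectors with $MN_j=m_jN_j^*$ and $m_j\ge0$.
With $y_{ij}=N_i^TYN_j$ and $P_\pm=1-(m_i\pm m_j)^2/m_h^2$, the total width to
neutralinos is
\be
\Gamma_\chi={m_h\over4\pi v^2}\sum_{i,j}\sqrt{P_+P_-}
\left[P_+(\text{Re}\,y_{ij})^2+P_-(\text{Im}\,y_{ij})^2\right],
\ee
summed over ordered pairs with $m_i+m_j<m_h$. The factor $\sqrt{P_+P_-}$ is
proportional to the decay momentum and decreases with each mass. Hence, for any
$m_*<m_h/2$,
\be
\Gamma_\chi\ge{m_h\Phi(m_*)\over4\pi v^2}\sum_{m_i,m_j\le m_*}|y_{ij}|^2,
\qquad\Phi(m_*)=\left(1-{4m_*^2\over m_h^2}\right)^{3/2}.
\label{eq:width}
\ee
For the lightest neutralino we abbreviate $m=m_1$ and $y=y_{11}$. Its contribution
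alone gives
\be
\Ginv\ge{m_h\Phi(m)\over4\pi v^2}|y|^2 .
\label{eq:inv}
\ee

The n/sMSSM always contains a light neutralino. The unit vector
\be
\phi={(0,\,0,\,-\nu c_\beta,\,-\nu s_\beta,\,\mu)\over\sqrt{\mu^2+\nu^2}}
\label{eq:phi}
\ee
is annihilated by the two Higgsino rows of $M$, and the other rows give
\be
m^2\le|M\phi|^2={\nu^2(M_Z^2\cos^22\beta+\nu^2\sin^22\beta)\over\mu^2+\nu^2}.
\label{eq:apriori}
\ee
This is a simple form of the bound of Hesselbach {\it et al.}\ \cite{Hesselbach}.

\section{Bounding the Invisible Width}\label{sect:inv}

Consider the n/sMSSM with $m<m_h/2$ and $|M_1|,|M_2|>m$. The gauginos enter only
through two numbers, which may be any that satisfy
\be
\epsilon\ge M_Z^2\left[{s_W^2\over|M_1|-m}+{c_W^2\over|M_2|-m}\right],\qquad
\eta\ge M_Z^2\left[{s_W^2\over(|M_1|-m)^2}+{c_W^2\over(|M_2|-m)^2}\right].
\label{eq:eps}
\ee
Define
\be
\bar\mu^2=\mu^2-2\epsilon^2,\quad \rho={\nu^2\over\bar\mu^2},\quad
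\sigma={|\xi_S|\nu\over2\mu},\quad K=\xi_+-\sigma,\quad
K'=K-\rho(|\xi_-|+\sigma),
\ee
and suppose that $\bar\mu\ge\max(\nu,M_Z)$ and $K'>0$. We will show that
\be
m\le{(1+\rho+\eta\rho)|y|+\rho\epsilon(K+2|\xi_-|)\over K'}
\label{eq:mass}
\ee
and that, for $\nu>M_Z$,
\be
\boxed{\ \sqrt{\Delta_F}\ \le\ C_1\,\mu\sqrt{\Ginv\over\alpha_Zm_h\Phi(m)}
+C_2\,\epsilon\,{\sqrt{\nu^2-M_Z^2}\over\bar\mu}\ }
\label{eq:main}
\ee
with
\be
C_1={(1+\rho)(1+\rho+\eta\rho)\over K'},\qquad
C_2=1+(1+\rho){K+2|\xi_-|\over K'}\,{\mu\over\bar\mu}.
\ee
Equations (\ref{eq:split}) and (\ref{eq:main}) together form the no-lose bound. No
expansion is made in deriving them. They hold for all $\tan\beta$, all gaugino
phases and all masses of the other Higgs bosons.

\subsection{Derivation}

We use the eigenvalue equations to simplify the coupling, as is done in studies of
dark matter blind spots \cite{blind}. Let $N=N_1$, and let $f=|d|^2+|u|^2$ be its
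Higgsino fraction. We keep $m_S$ general until it is explicitly set to zero.

The gaugino rows of $MN=mN^*$ are $M_1N_B-mN_B^*=M_Zs_Wa$ and
$M_2N_W-mN_W^*=-M_Zc_Wa$. Since $|a|^2\le f$, they imply
\be
|q|\le\epsilon\sqrt f,\qquad |N_B|^2+|N_W|^2\le\eta f .
\label{eq:q}
\ee
The Higgsino and singlino rows are
\bea
w_d\equiv\ \ c_\beta q-s_\beta p&=&\mu u+md^*,\label{eq:rowd}\\
w_u\equiv-s_\beta q-c_\beta p&=&\mu d+mu^*,\label{eq:rowu}\\
-\nu b&=&mn^*-m_Sn .\label{eq:rows}
\eea

The two Higgsino rows yield three identities. First, multiply them by $d$ and $u$
respectively, and take the sum and the difference. With $y_0\equiv qa-pb$,
\bea
y_0&=&2\mu ud+mf,\label{eq:sum}\\
q(c_\beta d+s_\beta u)-p(s_\beta d-c_\beta u)&=&m(|d|^2-|u|^2).
\eea
These allow Eq.~(\ref{eq:Y}) to be rewritten as
\be
y=\Big(\xi_+-{\xi_S\nu\over2\mu}\Big)y_0
+\xi_-\big[m(|d|^2-|u|^2)-2q(c_\beta d+s_\beta u)\big]
+{\xi_S\nu\over2\mu}(mf+m_S'n^2).
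\label{eq:id1}
\ee
Second, add the squared moduli of the two rows and use Eq.~(\ref{eq:sum}):
\be
|p|^2+|q|^2=(\mu^2+m^2)f+4\mu m\,\text{Re}(ud)
=(\mu^2-m^2)f+2m\,\text{Re}\,y_0 .
\label{eq:id2}
\ee
Third, invert the rows to get $(\mu^2-m^2)d=\mu w_u-mw_d^*$ and
$(\mu^2-m^2)u=\mu w_d-mw_u^*$. Forming the combination $b$ gives
\be
\mu p\sin2\beta=-(\mu^2-m^2)b+mp^*+\mu q\cos2\beta .
\label{eq:id3}
\ee

Now set $m_S=0$. Equation (\ref{eq:rows}) gives $y_0=m|n|^2+qa$, where
$|qa|\le\epsilon f$. Inserting this and Eq.~(\ref{eq:q}) in Eq.~(\ref{eq:id2}), we
find
\be
\left[\mu^2-(m+\epsilon)^2\right]f\le(\nu^2-2m^2)|n|^2 .
\ee
The bracket is at least $\bar\mu^2-2m^2$, which is positive because
$2m^2<m_h^2/2<M_Z^2$. Since $\nu\le\bar\mu$, we also have
$(\nu^2-2m^2)/(\bar\mu^2-2m^2)\le\rho$. With the normalization of $N$ this gives
\be
f\le\rho|n|^2,\qquad 1\le(1+\rho+\eta\rho)|n|^2 .
\label{eq:f}
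\ee
In particular, $n\ne0$.

Every term of Eq.~(\ref{eq:id1}) that can cancel $m|n|^2$ is bounded by a multiple
of $f$. Since $K>0$,
\bea
|y|&\ge&K(m|n|^2-\epsilon f)-|\xi_-|(m+2\epsilon)f-\sigma mf\nonumber\\
&\ge&|n|^2\left[K'm-\rho\epsilon(K+2|\xi_-|)\right].
\label{eq:ylow}
\eea
With Eq.~(\ref{eq:f}), this proves Eq.~(\ref{eq:mass}).

Finally, divide Eq.~(\ref{eq:id3}) by $\mu p$, and use $|b|=m|p|/\nu^2$ and
$|q|/|p|\le\epsilon\sqrt\rho/\nu=\epsilon/\bar\mu$. Then
\be
\sin2\beta\le{\mu m\over\nu^2}+{m\over\mu}+{\epsilon\over\bar\mu}
\le(1+\rho){\mu m\over\nu^2}+{\epsilon\over\bar\mu}
\le C_1{\mu|y|\over\nu^2}+C_2{\epsilon\over\bar\mu},
\label{eq:sin}
\ee
where the last step uses Eq.~(\ref{eq:mass}). Multiply by $\sqrt{\nu^2-M_Z^2}$.
The explicit $\nu$ is removed from the first term by
\be
\nu^4\ge4M_Z^2(\nu^2-M_Z^2),
\label{eq:amgm}
\ee
which is $(\nu^2-2M_Z^2)^2\ge0$. That term is thus at most $C_1\mu|y|/2M_Z$, and
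Eq.~(\ref{eq:inv}) completes the proof of Eq.~(\ref{eq:main}).

\subsection{Optimality}

Take $\nu^2=2M_Z^2$, that is $\lambda\simeq0.74$. Decouple the other scalars by
raising the supersymmetric and soft tadpole parameters. In the basis aligned with
the vacuum these enter only the diagonal masses of the second doublet and the
singlet. In this limit $\xi_u=\xi_d=1$, $\xi_S=0$ and
$\Delta=\Delta_F=M_Z^2\sin^22\beta$. At large $\mu$, $C_1\to1$ and $C_2\to2$.

If the gauginos also decouple, then $q=0$ and $y=m|n|^2$. Equation (\ref{eq:id3})
becomes $m(\mu^2+\nu^2-m^2)=\nu^2\mu\sin2\beta$. Since $m\le\nu$, we get
$y\le\nu^2\sin2\beta/\mu$, and so
\be
\Gamma(h\to\N_1\N_1)\le\alpha_Zm_h\Delta/\mu^2 .
\ee
The constant in Eq.~(\ref{eq:limit}) is therefore the best possible.

The gaugino term cannot be reduced either. Keep $M_1,M_2>0$ finite, take equality
in Eq.~(\ref{eq:eps}), and let $\mu\to\infty$ at fixed
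$t=\mu\sin2\beta\ge2\epsilon$. Then $q=-\epsilon a$, and to leading order
$a=-p\cos2\beta/\mu$. Equation (\ref{eq:id3}) gives $m=\nu^2(t-\epsilon)/\mu^2$,
so that $y=\nu^2(t-2\epsilon)/\mu^2$. Both terms of Eq.~(\ref{eq:main}) are thus
saturated together at leading order.

\subsection{The NMSSM with a light singlino}

Let $m_S\ne0$ with $|m_S'|\le|m_S|$. This covers the NMSSM, and also a singlino
mass that does not depend on $s$. Assume $m<m_h/2$, $|M_{1,2}|>m$,
$\mu>m+\epsilon$ and $K>\sigma$. The first form of Eq.~(\ref{eq:id2}) gives
$|p|^2+|q|^2\ge(\mu-m)^2f$, so Eq.~(\ref{eq:f}) holds with $\rho$ replaced by
\be
\tilde\rho={\nu^2\over(\mu-m)^2-\epsilon^2}.
\ee
Define $\hat m=\nu|b|/|n|$. Then $|y_0|\ge\hat m|n|^2-\epsilon f$, and
Eq.~(\ref{eq:rows}) gives $|m_S|\le m+\hat m$. The steps that led to
Eqs.~(\ref{eq:ylow}) and (\ref{eq:sin}) now give
\bea
(K-\sigma)\hat m&\le&(1+\tilde\rho+\eta\tilde\rho)|y|
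+\tilde\rho\epsilon(K+2|\xi_-|)
+m\left[\sigma+\tilde\rho(\sigma+|\xi_-|)\right],\label{eq:n1}\\
\sin2\beta&\le&{\mu\hat m\over\nu^2}+{m\over\mu}
+{\epsilon\sqrt{\tilde\rho}\over\nu}.\label{eq:n2}
\eea
These bound $\Delta_F$ through Eqs.~(\ref{eq:inv}) and (\ref{eq:amgm}) as before.
At large $\mu$ the coefficient of $\sqrt{\Ginv}$ is unchanged. The only new
contribution to $\sqrt{\Delta_F}$ that survives is at most $|\xi_S|m/2\xi_+$, and
it requires a singlet admixture in $h$.

\section{Cascade Decays}\label{sect:casc}

With a light bino, the direct decay need not satisfy Eq.~(\ref{eq:limit}). For
example, take $\tan\beta=1$, $M_1=0$ and a decoupled wino, with $\nu^2=2M_Z^2$ and
no Higgs mixing. At large $\mu$ the lightest state is a bino with
$|y|\simeq M_Z^2s_W^2/\mu$, which supplies only a fraction $s_W^4/4$ of the
required width. Decays to heavier neutralinos, whose importance was stressed in
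Ref.~\cite{BLS}, always restore the bound.

Consider the n/sMSSM with $M_Z\le\nu\le\mu$, arbitrary complex $M_1$ and $M_2$, and
arbitrary Higgs mixing. For every $0<m_*<m_h/2$ we claim that
\be
\Gamma_\chi\ge{\alpha_Zm_h\over\mu^2}\,\Phi(m_*)\,(\nu^2-M_Z^2)
\left[|\xi_+|\sin2\beta-{2\nu^2\over\mu m_*}-{4\nu\over\mu}\right]_+^2 ,
\label{eq:casc}
\ee
where $[z]_+=\max(z,0)$.

To prove this, expand the vector of Eq.~(\ref{eq:phi}) as $\phi=\sum_jc_jN_j$. By
Eq.~(\ref{eq:apriori}), $\sum_j|c_j|^2m_j^2\le\nu^4/\mu^2$. Its light part
$N=\sum_{m_j\le m_*}c_jN_j$ therefore obeys
\be
|N|\le1,\qquad |MN|\le{\nu^2\over\mu},\qquad |N-\phi|\le{\nu^2\over\mu m_*},
\ee
whatever the gaugino masses are. The Cauchy-Schwarz inequality gives
\be
\sum_{m_i,m_j\le m_*}|y_{ij}|^2\ge|N^TYN|^2 ,
\label{eq:cs}
\ee
so the individual eigenstates are not needed.

Split $N$ into $\psi=(d,u)$ and $x=(N_B,N_W,n)$, and let
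\be
w=(c_\beta q-s_\beta p,\ -s_\beta q-c_\beta p),\qquad
w'=(\xi_dc_\beta q-\xi_us_\beta p,\ -\xi_us_\beta q-\xi_dc_\beta p).
\ee
Both are linear in $x$. Their norms are at most $\nu|x|$, because $M_Z\le\nu$ and
$\xi_d^2c_\beta^2+\xi_u^2s_\beta^2\le1$. Let $r$ be the Higgsino part of $MN$, and
let $\tau$ exchange the two Higgsino components. Then $\mu\psi=\tau(w-r)$ with
$|r|\le\nu^2/\mu$, so $|\psi|\le2\nu/\mu$. Equation (\ref{eq:Y}) becomes
\be
\mu\,N^TYN=w^T\tau w'-r^T\tau w'-\xi_S\mu\nu\,ud .
\ee
The last two terms have moduli at most $\nu^3/\mu$ and $2\nu^3/\mu$. The first
equals $\nu^2\xi_+\sin2\beta$ at $x_0=(0,0,1)$, and differs from that value by at
most $2\nu^2|x-x_0|$, where
\be
|x-x_0|\le{\nu^2\over\mu m_*}+{\nu^2\over2\mu^2}.
\ee
Adding the errors and using $\nu\le\mu$,
\be
|N^TYN|\ge{\nu^2\over\mu}
\left[|\xi_+|\sin2\beta-{2\nu^2\over\mu m_*}-{4\nu\over\mu}\right].
\ee
Equations (\ref{eq:width}), (\ref{eq:cs}) and (\ref{eq:amgm}) now give
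Eq.~(\ref{eq:casc}).

Choosing $m_*=(\nu^3/\mu)^{1/2}$, we obtain, at fixed $\lambda$, $\beta$ and
$\xi_+$,
\be
\liminf_{\mu\to\infty}\ \inf_{M_1,M_2}\ \mu^2\,\Gamma_\chi\ \ge\
\xi_+^2\,\alpha_Zm_h\Delta_F .
\ee
Combined with Eq.~(\ref{eq:split}), this is the precise form of
Eq.~(\ref{eq:limit}). Cascades need not be fully invisible, so $\Gamma_\chi$ should
be compared with limits on the total nonstandard width. The error terms in
Eq.~(\ref{eq:casc}) are small only when $\mu$ is several TeV or more.

The bound weakens if the down-type Yukawa coupling has the wrong sign, so that
$\xi_+\simeq0$. This case shows up in the traditional modes. If $R_\perp$ is the
component of $h$ along $(-s_\beta,c_\beta,0)$, then
$\xi_+\sin2\beta=\xi_{VVh}\sin2\beta+R_\perp\cos2\beta$, and hence
\be
|\xi_+|\sin2\beta\ge|\xi_{VVh}|\sin2\beta-\sqrt{1-\xi_{VVh}^2}\,.
\ee
With this substitution Eq.~(\ref{eq:casc}) needs no information on the Yukawa
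couplings.

\section{Discovery Coverage}\label{sect:cover}

We evaluate the bounds with $M_Z=91.2$ GeV and $s_W^2=0.23$ in the domain
\be
\begin{gathered}
\lambda\le0.8,\qquad |M_1|\ge300\GeV,\qquad |M_2|\ge600\GeV,\\
0.8\le\xi_u,\xi_d\le1.2,\qquad |\xi_S|\le0.45 .
\end{gathered}
\label{eq:domain}
\ee
The range of $\lambda$ contains the usual perturbative one. The gaugino masses
correspond to unification, as assumed in Ref.~\cite{BLS}, with a gluino heavier
than about 2 TeV. ATLAS finds an invisible branching fraction below 0.12 at 95\%
confidence level in a fit with floating couplings and $\xi_{VVh}\le1$ \cite{ATLAS}.
Allowing a total width of up to 5 MeV, we take
\be
\Ginv\le0.6\text{ MeV},\qquad\text{so that}\qquad |y|\sqrt{\Phi(m)}\le1.911\GeV .
\label{eq:exp}
\ee
These are representative inputs, not the result of a combined fit.

Let $\mu\ge300$ GeV. Since $\nu\le139.2$ GeV, Eq.~(\ref{eq:apriori}) gives
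$m<58.6$ GeV, so the invisible channel is open throughout the n/sMSSM. We may take
$\epsilon=20$ GeV and $\eta=0.06$. The domain has $\xi_+\ge0.8+|\xi_-|$ and
$|\xi_-|\le0.2$, which imply
\be
K'\ge0.8-\sigma(1+\rho),\qquad
{K+2|\xi_-|\over K'}\le{1.4-\sigma\over1-\sigma-\rho(0.2+\sigma)} .
\ee
Both bounds are weakest at the largest $\rho$ and $\sigma$, that is, at the
largest $\lambda$ and $|\xi_S|$ and the smallest $\mu$. For $\mu\ge300$ GeV,
Eq.~(\ref{eq:mass}) then reads
\be
m\le1.83\,|y|+6.8\GeV .
\ee
Combining this with Eq.~(\ref{eq:exp}) improves $m<58.6$ GeV to $m<24$ GeV, and a
second application gives $m<11$ GeV. Phase space suppression therefore offers no
escape, and $|y|<1.96$ GeV. The resulting bounds are listed in Table
\ref{tbl:bounds}.

\begin{table}[tb]
\caption{Upper bounds in the n/sMSSM over the whole domain of
Eqs.~(\ref{eq:domain}) and (\ref{eq:exp}), rounded upward. Masses are in GeV.
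Without the invisible width, the bound on $\sqrt{\Delta_F}$ would be about 105 GeV
in every row.}
\label{tbl:bounds}
\begin{center}
\begin{tabular}{|c|cc|cc|c|}
\hline
~$\mu$~&~$C_1$~&~$C_2$~&~$m$, Eq.~(\ref{eq:apriori})~&~$m$, Eq.~(\ref{eq:mass})~&
~$\sqrt{\Delta_F}$, Eq.~(\ref{eq:main})~\\
\hline
300&2.23&2.91&59&11&28\\
500&1.60&2.58&38&5.2&20\\
1000&1.36&2.45&20&3.2&20\\
2000&1.29&2.42&10&2.7&31\\
\hline
\end{tabular}
\end{center}
\end{table}

The coefficients in each row remain valid for all larger $\mu$. At fixed
coefficients the bound on $\sqrt{\Delta_F}$ is convex in $\mu$, so only the ends of
an interval need checking. The first three rows, continued to $\mu=500$, 1000 and
1700 GeV respectively, give less than 25, 23 and 28 GeV. Therefore
\be
\Delta_F<(28\GeV)^2\qquad\text{for}\qquad300\GeV\le\mu\le1.7\text{ TeV},
\ee
which is 14 times smaller than the limit from $\lambda\le0.8$ alone. Equation
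(\ref{eq:split}) becomes
\be
\sum_{m_{H_i}<m_h}\xi_{VVH_i}^2(m_h^2-m_{H_i}^2)\ >\ \Delta-(28\GeV)^2 .
\label{eq:final}
\ee
The right-hand side is positive once $m_h$ exceeds $(M_Z^2+\delta)^{1/2}$ by
3.2 GeV. An excess of 5 GeV requires lighter states with
$\sum\xi_{VVH_i}^2>0.028$, and an excess of 10 GeV requires
$\sum\xi_{VVH_i}^2>0.10$. The tree-level $e^+e^-\to Zh$ cross section falls by at
least the same fraction, however the lighter states decay. For a recoil measurement
at a Higgs factory \cite{recoil} with a precision of 0.5\%, the smaller of these
deficits is more than five times the uncertainty.

A lower limit on $\mu$ cannot be dropped. The scan of Ref.~\cite{Barducci} contains
points with large $\lambda$, $\tan\beta\simeq2$ and $m\simeq65$ GeV, for which the
invisible channel is closed. They have $|\mu|\le150$ GeV, and hence light
charginos. In the only region of that scan with $|\mu|>180$ GeV there is a lighter
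singlet-like Higgs boson, in line with Eq.~(\ref{eq:final}).

In the NMSSM with the same inputs, $\mu=500$ GeV and $m\le30$ GeV,
Eqs.~(\ref{eq:n1}) and (\ref{eq:n2}) give $\hat m<8.8$ GeV and
$\Delta_F<(35\GeV)^2$.

For SM-like couplings, Eq.~(\ref{eq:limit}) says that each GeV added to $m_h$ by
the $F$-term requires a width of about $1.4\text{ MeV}\,(1\text{ TeV}/\mu)^2$. The
projected FCC-ee sensitivity to an invisible branching fraction of 0.15\%
\cite{Desai} would then reach $\mu$ of order 10 TeV for a shift of 1 GeV. This last
figure is only indicative. At such scales the one-loop singlino mass is important
\cite{Ishikawa}, and it can close the channel.

\section{Conclusions}\label{sect:concl}

We have turned the complementarity of traditional and invisible Higgs modes, seen
in the scans of Ref.~\cite{BLS}, into inequalities that hold point by point. Our
findings are as follows.

\begin{itemize}

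\item In the n/sMSSM, the excess of $m_h^2$ over the MSSM limit is bounded by the
production rates of lighter Higgs bosons, the invisible width of $h$, and an
explicit gaugino term. The bound, Eqs.~(\ref{eq:split}) and (\ref{eq:main}),
accounts for all tree-level cancellations from Higgs and neutralino mixing.

\item At large $\mu$ the width to neutralinos is at least
$\xi_+^2\alpha_Zm_h\Delta_F/\mu^2$. The constant is attained at
$\lambda\simeq0.74$. With cascade decays included, the bound holds uniformly in the
gaugino masses and phases.

\item Take any n/sMSSM point in the domain of Eq.~(\ref{eq:domain}) with
$\mu\le1.7$ TeV and $m_h$ more than 3.2 GeV above the MSSM limit. It has an
invisible width above 0.6 MeV, or a lighter CP-even Higgs boson obeying
Eq.~(\ref{eq:final}), or Higgsinos with $\mu<300$ GeV.

\item In the same domain, $\Ginv\le0.6$ MeV forces the lightest neutralino below
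11 GeV for $\mu\ge300$ GeV and below 3.2 GeV for $\mu\ge1$ TeV. No relic density
constraint is used.

\item A similar bound holds in the NMSSM when $h\to\N_1\N_1$ is open. We make no
claim for a heavier singlino or for $U(1)'$ $D$-term contributions to $m_h$, and we
have not included loop corrections to the neutralino couplings.

\end{itemize}

\end{document}
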